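\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsbsy,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Bes}{B_{\infty,1}^1}

\newtheorem{thm}{\hspace{\parindent}Theorem}[section]
\newtheorem{lem}[thm]{\hspace{\parindent}Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Resolvent integrals and functions of noncommuting operators]
{Resolvent integrals in Schatten--von Neumann norms and functions of noncommuting self-adjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\footnotesize

{\bf Abstract.} Aleksandrov, Nazarov and Peller proved that for $f$ in the Besov class $\Bes(\R^2)$ the map $(A,B)\mapsto f(A,B)$ on pairs of noncommuting self-adjoint operators is Lipschitz in the norm of $\bS_p$ if $1\le p\le2$, and that this fails if $p>2$. We give a short proof that needs no triple operator integrals, Haagerup tensor products, sampling expansions or interpolation. Cauchy's formula expresses the increment as an integral of two resolvents over the boundary of a strip, and the inequalities of Bessel and H\"older bound this integral.

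\medskip

\begin{center}
{\bf\large Int\'egrales de r\'esolvantes en normes de Schatten--von Neumann\\
et fonctions d'op\'erateurs auto-adjoints non commutants}
\end{center}

\medskip

{\bf R\'esum\'e.} Nous donnons une preuve courte du th\'eor\`eme d'Aleksandrov, Nazarov et Peller selon lequel, pour $f\in\Bes(\R^2)$, l'application $(A,B)\mapsto f(A,B)$ est lipschitzienne en norme $\bS_p$ si $1\le p\le2$, mais pas en g\'en\'eral si $p>2$.

}

\bigskip

\begin{center}
{\bf\large Version fran\c caise abr\'eg\'ee}
\end{center}

\medskip

Si $f$ est born\'ee et de type exponentiel, la formule de Cauchy \'ecrit $f(A_1,B)-f(A_2,B)$ comme l'int\'egrale \eqref{cauchy} sur le bord d'une bande. L'op\'erateur $B$ n'y figure que dans un facteur born\'e. Les in\'egalit\'es de Bessel et de H\"older majorent cette int\'egrale dans $\bS_p$ pour $1\le p\le2$, et il reste \`a sommer sur les blocs dyadiques de $f$. Un exemple explicite en dimension finie r\`egle le cas $p>2$.

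\begin{center}
------------------------------
\end{center}

\section{\bf Introduction}

This note concerns the behavior under perturbation of the operators
$$
f(A,B)\df\iint f(x,y)\,dE_A(x)\,dE_B(y),
$$
where $A$ and $B$ are self-adjoint, possibly noncommuting, operators with spectral measures $E_A$ and $E_B$. The right-hand side is a double operator integral in the sense of Birman and Solomyak. All we need is the standard rule for evaluating it (see \cite[\S\,4]{BS} and \cite{Pe1}). Suppose that $f(x,y)=\int\varphi_t(x)\psi_t(y)\,d\nu(t)$ on the product of the spectra, where $\nu$ is $\sigma$-finite, the factors are jointly measurable, and $\int|\varphi_t(x)|^2d\nu(t)$ and $\int|\psi_t(y)|^2d\nu(t)$ are bounded in $x$ and $y$. Then $f(A,B)$ is defined and
\begin{equation}
\label{rule}
f(A,B)=\int\varphi_t(A)\psi_t(B)\,d\nu(t)
\end{equation}
in the weak operator topology.

For functions of one self-adjoint operator, Peller \cite{Pe1}, \cite{Pe2} showed that the condition $f\in\Bes(\R)$ gives Lipschitz type estimates in the operator norm and in all the norms of $\bS_p$, $p\ge1$. Commuting pairs were treated in \cite{APPS}. For noncommuting pairs and $f\in\Bes(\R^2)$, Aleksandrov, Nazarov and Peller \cite{ANP1} found that the estimate survives in the trace norm but not in the operator norm. They then determined the exact range. The main theorem of \cite{ANP2}, proved in detail in \cite{ANP3}, says that
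$$
\|f(A_1,B_1)-f(A_2,B_2)\|_{\bS_p}
\le\operatorname{const}\|f\|_{\Bes}\big(\|A_1-A_2\|_{\bS_p}+\|B_1-B_2\|_{\bS_p}\big)
$$
for $1\le p\le2$, and that no such inequality holds for $p>2$.

Their proof of this inequality has four stages. Triple operator integrals with integrands in the Haagerup tensor product are estimated in $\bS_p$ by interpolation. Two further kinds of triple operator integrals, for Haagerup-like tensor products, are defined by duality. The divided differences of $f$ are shown to lie in those products, by means of a double sampling series and a bound for its coefficient matrix. Finally, the increment of $f(A,B)$ is identified with a sum of two such integrals. The first two stages were refined in \cite{AP1}. To our knowledge, later treatments all follow this scheme; see \cite{AP2} and the recent papers \cite{Pe3} and \cite{AP3}.

We replace all four stages by the formula
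$$
f(A_1,B)-f(A_2,B)=\frac1{2\pi\ri}\int_\Gamma(z-A_1)^{-1}(A_1-A_2)(z-A_2)^{-1}f(z,B)\,dz
$$
and a half-page estimate of its right-hand side. Here $f$ is bounded and of exponential type, and $\Gamma$ is the boundary of a horizontal strip. The point is that $B$ enters only through the bounded factor $f(z,B)$ at the end, and that for $p\le2$ it does not matter whether this factor commutes with anything.

The ingredients are not new. Resolvent integrals combined with square integrability of resolvents were used for functions of one operator by Frank and Pushnitski \cite{FP1}, \cite{FP2}. The estimate in \S\,2 is a special case of the Cauchy--Schwarz norm inequalities of Joci\'c \cite{J} and of Joci\'c, Krtini\'c and Lazarevi\'c \cite{JKL}; we prove it directly. The concluding dyadic summation is the usual one, as in \cite{Pe2} and \cite{ANP3}, and the example for $p>2$ is a variant of the one in \cite{ANP1} and \cite[\S\,8]{ANP3}. What appears to be new is that Cauchy's formula and this elementary estimate suffice for noncommuting pairs.

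In \S\,2 we estimate the resolvent integral. In \S\,3 we deduce the Lipschitz type inequality for $1\le p\le2$, with an explicit constant and including unbounded operators. The case $p>2$ is settled in \S\,4.

\section{\bf Resolvent integrals in Schatten--von Neumann norms}

We use the standard description of $\bS_p$, $1\le p<\infty$ (see \cite[Proposition 2.6]{S}): for a bounded operator $W$,
\begin{equation}
\label{Sp}
\|W\|_{\bS_p}^p=\sup\sum_m|(Wh_m,g_m)|^p,
\end{equation}
where the supremum is over all pairs of finite orthonormal systems $\{g_m\}$, $\{h_m\}$, and $W\in\bS_p$ exactly when it is finite.

Fix $\delta>0$. Let $\Gamma$ be the positively oriented boundary of the strip $|\im z|<\delta$, and put $d\mu=\frac{\delta}{2\pi}|dz|$ on $\Gamma$. For real $x$,
$$
\int_\Gamma\frac{d\mu(z)}{|z-x|^2}=\frac\delta\pi\int_\R\frac{ds}{s^2+\delta^2}=1.
$$
By the spectral theorem, the resolvent $R(z)=(z-A)^{-1}$ of any self-adjoint operator $A$ therefore satisfies
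\begin{equation}
\label{res}
\int_\Gamma\|R(z)u\|^2\,d\mu=\int_\Gamma\|R(z)^*u\|^2\,d\mu=\|u\|^2
\quad\mbox{for every vector }u.
\end{equation}

\begin{thm}
\label{key}
Let $1\le p\le2$ and $T\in\bS_p$. Let $R_1$ and $R_2$ be the resolvents of two self-adjoint operators, bounded or not, and let $F$ be a continuous operator function on $\Gamma$ with $\|F(z)\|\le M$. Then the integral
$$
W=\frac1{2\pi\ri}\int_\Gamma R_1(z)\,T\,R_2(z)F(z)\,dz
$$
converges in the weak operator topology, and $\|W\|_{\bS_p}\le M\delta^{-1}\|T\|_{\bS_p}$.
\end{thm}

\begin{proof}
We may assume that $M=1$. Let $T=\sum_jt_j(\cdot,v_j)u_j$ be the Schmidt expansion of $T$, and let $\{g_m\}$, $\{h_m\}$ be finite orthonormal systems. Put
$$
a_{mj}(z)=|(R_1(z)u_j,g_m)|,\qquad b_{mj}(z)=|(R_2(z)F(z)h_m,v_j)|,
$$
so that
$$
w_m\df\int_\Gamma|(R_1TR_2Fh_m,g_m)|\,d\mu\le\sum_j\int_\Gamma t_ja_{mj}b_{mj}\,d\mu.
$$
Bessel's inequality gives
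$$
\sum_ja_{mj}^2\le\|R_1^*g_m\|^2,\qquad
\sum_ma_{mj}^2\le\|R_1u_j\|^2,\qquad
\sum_mb_{mj}^2\le\|F^*R_2^*v_j\|^2\le\|R_2^*v_j\|^2.
$$
By \eqref{res}, each of these three sums has $\mu$-integral at most $1$. In particular, the numbers
$$
\alpha_m=\sum_jt_j^p\int_\Gamma a_{mj}^2\,d\mu,\qquad
\beta_m=\sum_jt_j^p\int_\Gamma b_{mj}^2\,d\mu
$$
satisfy $\sum_m\alpha_m\le\|T\|_{\bS_p}^p$ and $\sum_m\beta_m\le\|T\|_{\bS_p}^p$. Now write
$$
t\,a\,b=(a^2)^{1-\frac1p}\,(t^pa^2)^{\frac1p-\frac12}\,(t^pb^2)^{\frac12}.
$$
The three exponents add up to $1$, and they are nonnegative because $1\le p\le2$. H\"older's inequality in the variables $(j,z)$, together with $\sum_j\int a_{mj}^2\,d\mu\le1$, gives $w_m\le\alpha_m^{1/p-1/2}\beta_m^{1/2}$. Hence
$$
\sum_mw_m^p\le\sum_m\alpha_m^{1-p/2}\beta_m^{p/2}
\le\sum_m\Big(\Big(1-\frac p2\Big)\alpha_m+\frac p2\,\beta_m\Big)\le\|T\|_{\bS_p}^p.
$$
For systems of one vector this shows that the integral converges weakly and defines a bounded operator $W$. Since $|(Wh_m,g_m)|\le w_m/\delta$, the result follows from \eqref{Sp}.
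\end{proof}

\begin{rem*}
We shall not need the estimate of triple operator integrals in \cite[Theorem 2.1]{ANP2}, but the same use of Bessel's inequality proves it, in the range $p,q\in[2,\infty]$ obtained in \cite{AP1}. After normalization, such an integral has the form $W=\sum_{j,k}X_jTY_{jk}SZ_k$, where $T\in\bS_p$, $S\in\bS_q$, the block matrix $\{Y_{jk}\}$ is a contraction, and $X_j$, $Z_k$ are normal operators with $\sum X_j^*X_j\le I$ and $\sum Z_k^*Z_k\le I$. (By $\bS_\infty$ we mean all bounded operators.) Thus $|(Wh_m,g_m)|\le c_md_m$, where $c_m^2=\sum_j\|T^*X_j^*g_m\|^2$ and $d_m^2=\sum_k\|SZ_kh_m\|^2$. If $p<\infty$, then $c_m^2=\sum_lt_l^2\theta_{ml}$, where the matrix $\theta_{ml}=\sum_j|(X_ju_l,g_m)|^2$ has row and column sums at most $1$. Jensen's inequality gives $\|c\|_{\ell^p}\le\|T\|_{\bS_p}$, and this is obvious for $p=\infty$. Likewise $\|d\|_{\ell^q}\le\|S\|_{\bS_q}$. So $\|W\|_{\bS_r}\le\|T\|_{\bS_p}\|S\|_{\bS_q}$ for $1/r=1/p+1/q$.
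\end{rem*}

\section{\bf The Lipschitz type estimate in $\bs{\bS_p}$ for $\bs{p\le2}$}

Let $\E_\sigma$ be the class of bounded continuous functions on $\R^2$ whose Fourier transform is supported in the disc $|\xi|\le\sigma$. By the classical Paley--Wiener--Schwartz theorem (see \cite[Theorem 7.23 and Exercise 15 of Chapter 7]{R}), each $f\in\E_\sigma$ extends to an entire function, and
\begin{equation}
\label{PW}
|f(z,y)|\le\re^{\sigma|\im z|}\|f\|_{L^\infty},\qquad z\in\C,\quad y\in\R.
\end{equation}
The same holds with the variables interchanged. Cauchy's inequality then gives $\|\partial_kf\|_{L^\infty}\le\re\sigma\|f\|_{L^\infty}$ for $k=1,2$.

We define the homogeneous Besov class as in \cite[\S\,2]{ANP3}. Fix a smooth function $\omega\ge0$ supported in $[1/2,2]$ with $\sum_{n\in\Z}\omega(2^{-n}s)=1$ for $s>0$. Put $f_n=f*K_n$, where $\widehat K_n(\xi)=\omega(2^{-n}|\xi|)$. Then $f\in\Bes(\R^2)$ means that
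$$
\|f\|_{\Bes}\df\sum_{n\in\Z}2^n\|f_n\|_{L^\infty}<\infty
\qquad\mbox{and}\qquad\nabla f=\sum_{n\in\Z}\nabla f_n.
$$
Here $f_n\in\E_{2^{n+1}}$, so the last series converges uniformly.

If $\|A\|,\|B\|\le L$ and $f\in C^1([-L,L]^2)$, then the fundamental theorem of calculus and \eqref{rule} give
\begin{equation}
\label{C1}
f(A,B)=f(-L,B)+\int_{-L}^LE_A\big((t,\infty)\big)\,(\partial_1f)(t,B)\,dt.
\end{equation}
So $f(A,B)$ is defined, and it depends continuously on $f\in C^1([-L,L]^2)$ in the operator norm. It is also clear from \eqref{rule} that
\begin{equation}
\label{adj}
f(A,B)^*=f^\flat(B,A),\qquad\mbox{where}\quad f^\flat(x,y)\df\overline{f(y,x)}.
\end{equation}

\begin{lem}
\label{band}
Let $1\le p\le2$ and $f\in\E_\sigma$. If $A_1$, $A_2$, $B$ are bounded self-adjoint operators and $A_1-A_2\in\bS_p$, then
$$
\|f(A_1,B)-f(A_2,B)\|_{\bS_p}\le\re\sigma\|f\|_{L^\infty}\|A_1-A_2\|_{\bS_p}.
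$$
\end{lem}

\begin{proof}
Take $\delta=1/\sigma$ and $R_k(z)=(z-A_k)^{-1}$. By \eqref{PW}, $\|f(z,B)\|\le\re\|f\|_{L^\infty}$ for $|\im z|\le\delta$. Let $\Gamma_L$ be the boundary of the rectangle with vertices $\pm L\pm\ri\delta$, where $L>\max_k\|A_k\|$. Cauchy's formula for $f(\cdot,y)$ and \eqref{rule} give
$$
f(A_k,B)=\frac1{2\pi\ri}\int_{\Gamma_L}R_k(z)f(z,B)\,dz,\qquad k=1,2.
$$
Subtract these equalities and use the identity $R_1-R_2=R_1(A_1-A_2)R_2$. The resulting integrand has norm $O(|z|^{-2})$ in the strip, so we can let $L\to\infty$:
\begin{equation}
\label{cauchy}
f(A_1,B)-f(A_2,B)=\frac1{2\pi\ri}\int_\Gamma R_1(z)(A_1-A_2)R_2(z)f(z,B)\,dz.
\end{equation}
Now apply Theorem \ref{key} with $F(z)=f(z,B)$.
\end{proof}

\begin{thm}
\label{main}
Let $1\le p\le2$ and $f\in\Bes(\R^2)$. If $A_1$, $A_2$, $B_1$, $B_2$ are bounded self-adjoint operators with $A_1-A_2\in\bS_p$ and $B_1-B_2\in\bS_p$, then
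\begin{equation}
\label{lip}
\|f(A_1,B_1)-f(A_2,B_2)\|_{\bS_p}
\le2\re\,\|f\|_{\Bes}\big(\|A_1-A_2\|_{\bS_p}+\|B_1-B_2\|_{\bS_p}\big).
\end{equation}
\end{thm}

\begin{proof}
The series $f=f(0)+\sum_n(f_n-f_n(0))$ converges in $C^1$ on every square. By \eqref{C1} and \eqref{adj},
\begin{align}
\label{series}
f(A_1,B_1)-f(A_2,B_2)={}&\sum_{n\in\Z}\big(f_n(A_1,B_1)-f_n(A_2,B_1)\big)\nonumber\\
&+\sum_{n\in\Z}\big(f_n^\flat(B_1,A_2)-f_n^\flat(B_2,A_2)\big)^*
\end{align}
in the operator norm. Both $f_n$ and $f_n^\flat$ belong to $\E_{2^{n+1}}$, and they have the same supremum norm. By Lemma \ref{band}, the two series converge absolutely in $\bS_p$ and \eqref{lip} holds.
\end{proof}

\begin{rem*}[unbounded operators]
For unbounded operators the two terms on the left of \eqref{lip} need not be bounded, and in \cite{ANP2} their difference is \emph{defined} as a sum of two triple operator integrals. We can define it by \eqref{series}, reading each summand as the integral in \eqref{cauchy}. Since Theorem \ref{key} allows unbounded operators, \eqref{lip} holds with the same proof.

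Let us check that the two definitions agree. The integrals of \cite{ANP2} for $f$ are the sums of those for the $f_n$, and the second integral is the adjoint of one of the first kind. So it suffices to take $f\in\E_\sigma$ and to compare
$$
W'=\iiint\Psi(s,x,y)\,dE_{A_1}(s)\,T\,dE_{A_2}(x)\,dE_B(y),\qquad
\Psi(s,x,y)=\frac{f(s,y)-f(x,y)}{s-x},
$$
with the operator $W$ of Theorem \ref{key} for $F(z)=f(z,B)$. Both are linear and continuous in $T\in\bS_p$, so let $T=(\cdot,v)u$. The definition in \cite[\S\,2]{ANP2} starts from an expansion $\Psi=\sum_{j,k}\alpha_j(s)\beta_k(x)\gamma_{jk}(y)$. On the test operator $(\cdot,g)h$ it reads
$$
(W'h,g)=\sum_{j,k}(\alpha_j(A_1)u,g)\,(\beta_k(A_2)\gamma_{jk}(B)h,v)=(\Phi(A_2,B)h,v),
$$
where $\Phi(x,y)=\int\Psi(s,x,y)\,d(E_{A_1}(s)u,g)$. By Cauchy's formula for $\Psi$ and Fubini's theorem,
$$
\Phi(x,y)=\frac1{2\pi\ri}\int_\Gamma\frac1{z-x}\,(R_1(z)u,g)\,f(z,y)\,dz.
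$$
In view of \eqref{res} and \eqref{PW}, rule \eqref{rule} applies to this representation. It gives $(\Phi(A_2,B)h,v)=(Wh,g)$, and so $W'=W$.
\end{rem*}

\section{\bf Failure of the Lipschitz type estimate in $\bs{\bS_p}$ for $\bs{p>2}$}

As in \cite{ANP1} and \cite{ANP3}, we use two operators whose eigenbases are related by the discrete Fourier transform, and we shift one of them by a multiple of the identity.

\begin{thm}
\label{neg}
For each $N\ge2$ there are self-adjoint operators $A_1$, $A_2$, $B$ on $\C^N$ and a function $f$ on $\R^2$, with $|f|\le1$ and with Fourier transform supported in $[-1,1]^2$, such that
$$
\|f(A_1,B)-f(A_2,B)\|_{\bS_p}=\sqrt{2N}
\qquad\mbox{and}\qquad
\|A_1-A_2\|_{\bS_p}=2\pi N^{1/p}
$$
for all $p\in[1,\infty]$.
\end{thm}

\begin{proof}
Let $g_0,\dots,g_{N-1}$ be an orthonormal basis, and define $A$ by $Ag_j=2\pi jg_j$. The vectors
$$
h_k=N^{-1/2}\sum_{j=0}^{N-1}\re^{-2\pi\ri jk/N}g_j,\qquad0\le k<N,
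$$
form another orthonormal basis, and $\re^{\ri kA/N}h_k=h_0$. Define $B$ by $Bh_k=2\pi kh_k$.

The Fej\'er kernel $\eta(y)=4y^{-2}\sin^2(y/2)$ is nonnegative and has Fourier transform supported in $[-1,1]$. It satisfies $\eta(0)=1$ and $\sum_{k\in\Z}\eta(y-2\pi k)=1$. Hence the function
$$
f(x,y)=\sum_{k=0}^{N-1}\re^{\ri kx/N}\eta(y-2\pi k)
$$
has the stated properties, and $f(x,2\pi k)=\re^{\ri kx/N}$ for $0\le k<N$. It follows that $f(A+tI,B)h_k=\re^{\ri kt/N}h_0$ for real $t$.

Put $A_1=A+2\pi I$ and $A_2=A$. Then $f(A_1,B)-f(A_2,B)$ sends $h_k$ to $(\re^{2\pi\ri k/N}-1)h_0$. This operator has rank one, and the square of its norm is $\sum_k|\re^{2\pi\ri k/N}-1|^2=2N$.
\end{proof}

These functions belong to $\Bes(\R^2)$. They satisfy $f_n=0$ for $n\ge2$ and $\|f_n\|_{L^\infty}\le\|K_0\|_{L^1}$ for all $n$, so $\|f\|_{\Bes}\le4\|K_0\|_{L^1}$. For $p>2$ the ratio of the two norms in Theorem \ref{neg} tends to infinity with $N$. Thus for $2<p\le\infty$ inequality \eqref{lip} fails with every constant, even for finite rank operators. It also fails with $\|f\|_{L^\infty}$ in place of $\|f\|_{\Bes}$ for functions whose Fourier transform is supported in $[-1,1]^2$, which is \cite[Theorem 4.1]{ANP2}.

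\end{document}
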